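\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Halg}{H^*_{\mathrm{alg}}}
\newcommand{\hilb}[1]{S^{[#1]}}
\numberwithin{equation}{section}

\title[Birational models of Beauville-Mukai systems]{Counting the birational models of Beauville-Mukai systems}
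\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Qin and Sawon that counts the birational models of the rank two Beauville-Mukai system on a K3 surface of Picard rank one and degree at most twelve. The proof works in every degree, and expresses the answer as a number of lattice points under a hyperbola. The same argument lists the walls of the movable cone in any rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $S$ be a complex projective K3 surface whose Picard group is generated by an ample class $H$ of degree $H^2=2d$. The \emph{Beauville-Mukai system of rank $n$} is the moduli space $M(0,n,-1)$ of stable sheaves on $S$ with Mukai vector $(0,nH,-1)$. It is a hyperk\"ahler manifold, and sending a sheaf to its Fitting support makes it a Lagrangian fibration over $|nH|$; see \cite{Muk84,Bea91}. We ask how many hyperk\"ahler manifolds are birational to it.

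In rank one there are two, namely $M(0,1,-1)$ and the Hilbert scheme $\hilb{d+1}$ \cite{BM14a,Bay18}. For $d=1$, Hellmann \cite{Hel22} found five in rank two, and Qin and Sawon \cite{QS22a} found eleven in rank three. Qin and Sawon then settled rank two for all $d\leq 6$ \cite[Theorem 1.2]{QS22b}. Their result is the table in the following theorem.

\begin{thm}\label{main}
Let $N_d$ denote the number of isomorphism classes of projective hyperk\"ahler manifolds birational to $M(0,2,-1)$. For every $d\geq 1$,
\begin{align*}
N_d=2+\#\left\{(r,s)\in\Z_{>0}^2\;\middle|\; rs\leq d+1,\ \gcd(r,2s-1)=1\right\}.
\end{align*}
In particular, the first six values are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$d$&$1$&$2$&$3$&$4$&$5$&$6$\\
\hline
$N_d$&$5$&$7$&$10$&$12$&$15$&$17$\\
\hline
\end{tabular}
\end{center}
\end{thm}

The idea is the following. Put $\vbf=(0,2,-1)$. By the general theory of Bayer and Macr\`i, the walls of the movable cone are cut out by the Mukai vectors $\abf$ with $\abf^2\geq-2$ and $|(\abf,\vbf)|\leq\vbf^2/2$, and the problem is to find these vectors. The second inequality says that $\abf$ has the least square in the coset $\abf+\Z\vbf$. So every vector in the coset has square at least $-2$, and all of them cut out the same wall. We choose the one of the form $(r,c,s)$ with $c=0$ or $-1$. For this vector the condition on the square reads $rs\leq 1$ or $rs\leq d+1$, and there is nothing left to solve.

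The paper is arranged as follows. In Section 2 we state the general results that we use and fix coordinates. Section 3 is the proof of Theorem~\ref{main}. The remaining two sections are not needed for that proof: Section 4 extends it to any rank, and Section 5 matches our walls with those in the literature.

\subsection*{Relations to previous work}
The closest work is \cite{QS22b}. Following a strategy of \cite{Hel22}, it crosses Bridgeland walls along two paths, one starting from $\hilb{4d+1}$ and one from $M(0,2,-1)$. It excludes totally semistable walls on each path, introduces and bounds the rank of a wall, treats the walls of rank one and two separately, and joins the two chains of models by a spherical twist. None of these steps is needed here, and we use no result of \cite{QS22b}. That paper also gives two algorithms, valid for all $d$, for the walls on the two paths. The formula in Theorem~\ref{main} is not stated there, but it can be extracted from these algorithms, as we explain in Section~\ref{ex-two}. Qin and Sawon describe the exceptional loci of the flops as well. This is not part of their counting theorem, and we do not address it.

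Our main input is the description in \cite{BM14b} of the nef and movable cones of an arbitrary smooth moduli space of sheaves on a K3 surface. It is the lattice-theoretic form of the classification of walls \cite[Theorem 5.7]{BM14b} on which \cite{QS22b} also rests, and it leaves open the task of enumerating the vectors $\abf$. For Hilbert schemes this is usually done by fixing $\abf^2$ and $(\abf,\vbf)$ and solving one Pell-type equation for each pair of values; see \cite[Section 13]{BM14b}, \cite[Lemma 2.5]{Cat19}, and \cite{BC20}. Hellmann counts the chambers for $d=1$ by this method. In \cite{QS22c} the equations are replaced by inequalities and a case analysis on the rank of $\abf$. We avoid both by never fixing $\abf^2$ or $(\abf,\vbf)$. Translating $\abf$ by multiples of $\vbf$ is the familiar reduction step for binary quadratic forms; our point is that it should be used to normalize the first Chern class, with $\vbf$ of rank zero. The argument of Lemma~\ref{distinct} is standard; compare \cite[Section 2]{BC20}.

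\subsection*{Notation and convention}
Hyperk\"ahler manifolds are assumed to be projective. We write $(r,c,s)$ for the Mukai vector $(r,cH,s)$ and call $r$ its rank. Thus the algebraic Mukai lattice $\Halg(S,\Z)$ is $\Z^3$ with the pairing
\begin{align*}
\big((r,c,s),(r',c',s')\big)=2dcc'-rs'-r's.
\end{align*}
We set $\vbf=(0,n,-1)$ and $M=M(0,n,-1)$, so that $\vbf^2=2dn^2$.

\section{Preliminaries}
\subsection{Walls and chambers}
Since $\vbf$ is primitive and $S$ has Picard rank one, $M$ is a hyperk\"ahler manifold, and the Mukai homomorphism is an isometry from $\vbf^\perp\subset\Halg(S,\Z)$ onto $\NS(M)$ with its Beauville-Bogomolov form \cite{Yos01}. We identify these two lattices. For a Mukai vector $\abf$, we write $\abf^\perp$ for the subspace of $\NS(M)_\R$ orthogonal to $\abf$.

Let $\Amp(M)$ be the ample cone, let $\Pos(M)$ be the component of $\{D\in\NS(M)_\R\mid D^2>0\}$ containing it, and let $\Mov(M)$ be the closed cone generated by movable divisors. A birational map between hyperk\"ahler manifolds is an isomorphism in codimension one, so it identifies their movable cones. It also induces an isometry of their N\'eron-Severi lattices \cite[Lemma 2.6]{Huy99}.

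\begin{defn}
A non-zero Mukai vector $\abf$ is a \emph{wall class} if $\abf^2\geq-2$ and $|(\abf,\vbf)|\leq\vbf^2/2$. It is a \emph{divisorial class} if either $\abf^2=-2$ and $(\abf,\vbf)=0$, or $\abf^2=0$ and $|(\abf,\vbf)|\in\{1,2\}$.
\end{defn}

\begin{thm}[Bayer-Macr\`i]\label{BM}\
\begin{enumerate}
\item Remove from $\Pos(M)$ the subspaces $\abf^\perp$ for all divisorial classes $\abf$. One connected component of what remains is the interior of $\Mov(M)$.
\item Remove from the interior of $\Mov(M)$ the subspaces $\abf^\perp$ for all wall classes $\abf$. The connected components of what remains are exactly the cones $g^*\Amp(X)$, where $g:M\dashrightarrow X$ is a birational map to a hyperk\"ahler manifold.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 12.3]{BM14b}. Part (2) is the chamber decomposition of \cite{HT09}, as computed by \cite[Theorems 1.2 and 12.1]{BM14b}; see also \cite{BHT15}. Both hold for any primitive Mukai vector of positive square and a generic polarization. We call the components in (2) \emph{chambers}, and the rays removed in (2) \emph{walls}.

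\subsection{Beauville-Mukai systems}
The plane $\NS(M)_\R$ has the basis
\begin{align*}
\hbf=(2dn,-1,0)\qquad\mbox{and}\qquad\fbf=(0,0,-1),
\end{align*}
with $\hbf^2=2d$, $\fbf^2=0$, and $(\hbf,\fbf)=2dn$. The class $\fbf$ is the pullback of the hyperplane class under the support morphism $M\to|nH|$ (see \cite[Lemma 11.3]{BM14b}). Hence it is movable and lies on the boundary of $\Pos(M)$. It follows that the open cone
\begin{align*}
\Ccal=\R_{>0}\,\hbf+\R_{>0}\,\fbf
\end{align*}
is contained in $\Pos(M)$. Its rays are spanned by the classes $\hbf+2dt\,\fbf$ with $t>0$, and we call $t$ the \emph{slope} of the ray.

For $\abf=(r,c,s)$ we have
\begin{align*}
(\abf,\vbf)=r+2dnc\qquad\mbox{and}\qquad(\abf,\hbf+2dt\,\fbf)=2d(rt-c-ns).
\end{align*}
Suppose that $\abf\notin\Z\vbf$, as is the case for wall classes and divisorial classes. Then $r$ and $c+ns$ are not both zero. So $\abf^\perp$ meets $\Ccal$ if and only if $r(c+ns)>0$, in which case the intersection is the ray of slope
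\begin{align}\label{slope}
t(\abf)=\frac{c+ns}{r}.
\end{align}
Neither $r$ nor $c+ns$ changes when a multiple of $\vbf$ is added to $\abf$.

\section{Rank two Beauville-Mukai systems $M(0,2,-1)$}
In this section $n=2$, so $\vbf^2=8d$. We find all the wall classes at once.

\begin{prop}\label{walls}
Up to sign, the wall classes $\abf$ such that $\abf^\perp$ meets $\Ccal$ are
\begin{itemize}
\item the class $(1,0,1)$, of slope $2$;
\item the classes $(r,-1,s)$ with $r,s\geq1$ and $rs\leq d+1$, of slope $\frac{2s-1}{r}$.
\end{itemize}
\end{prop}
\begin{proof}
The listed classes have square $-2$ and $2d-2rs\geq-2$, respectively. Their pairings with $\vbf$ are $1$ and $r-4d$, so each of them satisfies
\begin{align}\label{strict}
0<|(\abf,\vbf)|<4d=\vbf^2/2.
\end{align}
Thus they are wall classes, and (\ref{slope}) gives their slopes.

Conversely, let $\abf$ be a wall class such that $\abf^\perp$ meets $\Ccal$. After a change of sign, its rank is positive. For every integer $k$,
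\begin{align}\label{shift}
(\abf+k\vbf)^2=\abf^2+2k(\abf,\vbf)+k^2\vbf^2\geq\abf^2+(k^2-|k|)\vbf^2\geq-2.
\end{align}
Choose $k$ so that $\bbf=\abf+k\vbf=(r,c,s)$ has $c=0$ or $-1$. Then $r\geq1$. The inequality $c+2s>0$ gives $s\geq1$, and $\bbf^2\geq-2$ gives $rs\leq dc^2+1$. So $\bbf$ is on the list. Finally, (\ref{strict}) applied to $\bbf$ gives $|k|\,\vbf^2=|(\bbf,\vbf)-(\abf,\vbf)|<\vbf^2$, and hence $\abf=\bbf$.
\end{proof}

\begin{cor}\label{mov}
The movable cone $\Mov(M)$ is the closure of $\Ccal$.
\end{cor}
\begin{proof}
Every divisorial class is a wall class, since $\vbf^2/2\geq2$. No class in Proposition~\ref{walls} is divisorial: none is orthogonal to $\vbf$, and the isotropic ones have $rs=d$ and so $|(\abf,\vbf)|=4d-r\geq3$. On the other hand, $(1,0,0)$ is a divisorial class orthogonal to $\hbf$. As $\fbf$ lies on the boundary of $\Pos(M)$, the cone $\Ccal$ is one of the components in Theorem~\ref{BM}(1), and it is the only one with $\fbf$ in its closure. Since $\fbf$ is movable, the claim follows.
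\end{proof}

We also need to know that different chambers give manifolds that are not isomorphic.

\begin{lem}\label{distinct}
Let $g_1:M\dashrightarrow X_1$ and $g_2:M\dashrightarrow X_2$ be birational maps to hyperk\"ahler manifolds. Then $X_1\cong X_2$ if and only if $g_1^*\Amp(X_1)=g_2^*\Amp(X_2)$.
\end{lem}
\begin{proof}
If the chambers agree, then $g_2\circ g_1^{-1}$ is an isomorphism in codimension one that pulls back an ample class to an ample class, so it is an isomorphism.

Conversely, let $\phi:X_1\to X_2$ be an isomorphism and put $\psi=g_2^{-1}\circ\phi\circ g_1$. The isometry $\psi^*$ preserves $\Mov(M)$, so it permutes the rays through $\hbf$ and $\fbf$. It cannot exchange them, since $\hbf^2>0=\fbf^2$. It therefore fixes $\hbf$, as $\hbf^2\neq0$, and then $\fbf$, as $(\hbf,\fbf)\neq0$. Thus $\psi^*$ is the identity on $\NS(M)$, and
\begin{equation*}
g_2^*\Amp(X_2)=\psi^*g_2^*\Amp(X_2)=g_1^*\phi^*\Amp(X_2)=g_1^*\Amp(X_1).\qedhere
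\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{BM}(2) and Lemma~\ref{distinct}, $N_d$ is the number of chambers. By Corollary~\ref{mov}, this is one more than the number of distinct slopes in Proposition~\ref{walls}. Reducing a fraction $\frac{2s-1}{r}$ to lowest terms keeps the numerator odd and increases neither $r$ nor $s$. So none of these fractions equals $2$, and each of their values comes from exactly one pair $(r,s)$ with $rs\leq d+1$ and $\gcd(r,2s-1)=1$. This proves the formula.

The only pair with $rs\leq7$ that fails the coprimality condition is $(3,2)$. Hence the numbers of pairs to be counted with $rs=1,2,\dots,7$ are $1,2,2,3,2,3,2$. Adding $2$ to the partial sums gives $N_1,\dots,N_6=5,7,10,12,15,17$.
\end{proof}

\begin{rem}
The formula gives $N_d\leq 2+(d+1)(1+\log(d+1))$, which sharpens the estimate $O(d^{3/2})$ for the number of walls in \cite[Section 6]{QS22b}.
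\end{rem}

\section{Beauville-Mukai systems of arbitrary rank}
Now let $n\geq1$ be arbitrary. The only new feature is that two members of the coset $\abf+\Z\vbf$ have to be tested.

\begin{thm}\label{general}
Let $T$ be the finite set of fractions $\frac{ns-i}{r}$, where $i$, $r$, and $s$ are integers with
\begin{align*}
0\leq i<n,\qquad r,s\geq1,\qquad rs\leq di^2+1,\qquad r(s-1)\leq d(n-i)^2+1.
\end{align*}
Then $\Mov(M)$ is the closure of $\Ccal$, and its walls are the rays with slope in $T$. Up to isomorphism, exactly $\#T+1$ hyperk\"ahler manifolds are birational to $M$.
\end{thm}
\begin{proof}
For $\abf=(r,c,s)$, expanding both sides shows that
\begin{align*}
(\abf,\vbf)^2-\abf^2\vbf^2=r^2+4dn\,r(c+ns).
\end{align*}
Suppose that $\abf$ is divisorial and $\abf^\perp$ meets $\Ccal$. Then the right side is at least $r^2+4$, and $r\neq0$. If $\abf^2=0$, the left side is at most $4$. If $\abf^2=-2$, the left side is $4dn^2$, which is at most $r^2$ because $r=-2dnc\neq0$. Both cases are impossible. Since $(1,0,0)$ is divisorial and orthogonal to $\hbf$, we conclude as in Corollary~\ref{mov} that $\Mov(M)$ is the closure of $\Ccal$.

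Next let $\abf$ be a wall class of positive rank such that $\abf^\perp$ meets $\Ccal$. Choose $\bbf=(r,-i,s)$ in $\abf+\Z\vbf$ with $0\leq i<n$. Its slope $\frac{ns-i}{r}$ is positive, so $s\geq1$. By (\ref{shift}), both $\bbf$ and $\bbf+\vbf=(r,n-i,s-1)$ have square at least $-2$. These are the last two inequalities in the theorem, so $t(\abf)\in T$.

Conversely, given $i$, $r$, and $s$ as in the theorem, put $\bbf=(r,-i,s)$. Then $\bbf$ and $\bbf+\vbf$ have square at least $-2$, and
\begin{align*}
-\vbf^2<r-2dni=(\bbf,\vbf)\leq r\leq d(n-1)^2+1\leq\vbf^2/2.
\end{align*}
So one of them is a wall class, and its slope is $\frac{ns-i}{r}$. The last assertion follows from Theorem~\ref{BM}(2) and Lemma~\ref{distinct}, whose proof applies unchanged.
\end{proof}

\section{Examples}
In \cite{QS22b} a wall is written as the ray through $\tilde H-\Gamma B$ in $\NS(\hilb{dn^2+1})_\R$. The isometry $\Phi_n$ of \cite[Section 2.1]{QS22b} sends $\tilde H$ to $\hbf$ and $B$ to $n\hbf-\fbf$. Thus our slope $t$ corresponds to
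\begin{align*}
\Gamma=\frac{2dt}{2dnt+1}.
\end{align*}

\subsection{Rank two}\label{ex-two}
The set of slopes in Proposition~\ref{walls} grows with $d$. The table shows the slopes that first occur for each $d\leq7$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$d$&$1$&$2$&$3$&$4$&$5$&$6$&$7$\\
\hline
new slopes&$\frac12,1,2,3$&$\frac13,5$&$\frac14,\frac32,7$&$\frac15,9$&$\frac16,\frac52,11$&$\frac17,13$&$\frac18,\frac34,\frac72,15$\\
\hline
$N_d$&$5$&$7$&$10$&$12$&$15$&$17$&$21$\\
\hline
\end{tabular}
\end{center}
In the language of \cite{QS22b}, the wall of slope $2$ is the Brill-Noether wall, and the pairs with $r=1$ or $s=1$ give the other rank one walls. The slopes $\frac32$ and $\frac52$ are the rank two walls that appear there for $d\geq3$ and $d\geq5$. The slopes $\frac34$ and $\frac72$ are the examples $\Gamma=\frac{21}{44}$ and $\Gamma=\frac{49}{99}$ given there for $d=7$.

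The two algorithms of \cite[Section 6]{QS22b} correspond to the two halves of the region $rs\leq d+1$. The one for the Hilbert scheme side, whose parameters $(a,M)$ are our $(s,r)$, runs over the half $s\leq r$. The one for the Beauville-Mukai side, whose parameters $(a,c)$ are our $(r,s-1)$, runs over the half $s>r$.

\subsection{Ranks one and three}
For $n=1$ and any $d$, Theorem~\ref{general} gives $T=\{1\}$. This recovers the two models of \cite{BM14a,Bay18}. For $n=3$ and $d=1$ it gives
\begin{align*}
T=\left\{\tfrac15,\tfrac14,\tfrac13,\tfrac12,1,2,3,4,5,7\right\},
\end{align*}
in agreement with the ten flops and eleven models of \cite{QS22a}.

\end{document}
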